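\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\mbox{ $\square$}\medskip}
\newtheorem{thmm}{Theorem}
\newtheorem{de}[thmm]{Definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Quantum Galois theory for arbitrary\\[4pt] automorphism groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a quantum Galois correspondence for an arbitrary group of automorphisms of a simple, self-dual vertex operator algebra of CFT type, and show that it fails without self-duality. For every simple vertex operator algebra we characterize the subalgebras which are fixed points of some group.
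\end{abstract}

\section{Introduction}

Let $V=\bigoplus_n V_n$ be a simple vertex operator algebra (VOA) over $\C$ and let $G$ be a group of automorphisms of $V$. Quantum Galois theory studies the map
\begin{equation}
\gamma: H\mapsto V^H
\end{equation}
from groups to their fixed points, and asks which sub VOAs between $V^G$ and $V$ lie in its image.

The subject was begun by Dong and Mason [DM1]. Finite groups were settled by Hanaki, Miyamoto and Tambara [HMT]; see [DRY] for vertex algebras. Using the duality theorem of [DLM], Dong and Mason then proved the following (Theorem 3 of [DM2]).

\begin{thmm}\label{old}
If $G$ is a compact Lie group acting continuously, then $\gamma$ is a bijection from the closed subgroups of $G$ to the simple, orthogonally complemented sub VOAs containing $V^G$.
\end{thmm}

Here $U$ is orthogonally complemented if a certain complement to $U$, defined by $G$-invariant hermitian forms, is a $U$-module. Recently Carpi, Gaudio and Giorgetti [CGG, Corollary 4.13] obtained a correspondence for rational actions of complex reductive algebraic groups, which matches simple intermediate subalgebras with reductive subgroups and needs no complement.

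All of these results start from a group which acts completely reducibly. The automorphism group of a simple VOA need not do so (see Section 5), and then the decomposition of $V$ on which they rest is lost. Our purpose is to remove every assumption on $G$, and also to recognize fixed point subalgebras when no group is given.

We need some terminology. Sub VOAs contain the conformal vector $\omega$, and $\Gal(V/U)$ is the group of automorphisms of $V$ which fix $U$ pointwise. From now on a subgroup $H$ of $\Aut(V)\subset\prod_nGL(V_n)$ is called {\em closed} if it is the zero set of a family of polynomials in the matrix entries. Each $\Gal(V/U)$ is closed. A {\em rational} $H$-module is a subquotient of a finite direct sum of tensor products of the $V_n$ and their duals. A closed group is {\em reductive} if its rational modules are completely reducible. A subgroup $H$ of a closed group $K$ is {\em observable} in $K$ if it is the pointwise stabilizer of a set of vectors in rational $K$-modules. If $V$ is finitely generated then $\Aut(V)$ is a linear algebraic group [DG] and these words have their usual meaning; in particular, $H$ is observable in $K$ precisely when $K/H$ is quasi-affine [BHM].

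\begin{de}{\rm Let $U$ be a sub VOA of $V$.

(a) $U$ is {\em saturated} if it contains every $v\in V$ such that $Y(v,z)u\in U((z))$ for some nonzero $u\in U$.

(b) A subspace of $V$ is {\em paired over} $U$ if it has a basis $a^1,\dots,a^d$ such that
\begin{equation}\label{pair}
\sum_{j=1}^dY(a^j,z)b^j\in U((z))
\end{equation}
for some linearly independent $b^1,\dots,b^d\in V$. We call $V$ {\em normal over} $U$ if $V$ is generated by subspaces paired over $U$.}
\end{de}

Recall that $V$ is of {\em CFT type} if $V_0=\C\1$ and $V_n=0$ for $n<0$, and {\em self-dual} if it has a nondegenerate invariant bilinear form. We can now state the correspondence.

\begin{thmm}\label{main}
Let $V$ be a simple VOA, let $G$ be any group of automorphisms of $V$, and put $\hat G=\Gal(V/V^G)$. Assume that $V$ is self-dual and of CFT type or, more generally, that $V$ is normal over $V^G$. Then:

(A) $\gamma$ is a bijection from the reductive closed subgroups of $\hat G$ to the simple sub VOAs containing $V^G$.

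(B) $\gamma$ is a bijection from the observable subgroups of $\hat G$ to the saturated sub VOAs containing $V^G$.

(C) Every rational $\hat G$-module embeds in a finite direct sum of copies of $V$.

In (A) and (B) the inverse map is $U\mapsto\Gal(V/U)$.
\end{thmm}

Normality is also automatic when $G$ acts completely reducibly (Lemma \ref{normal}). For reductive closed $G$ we have $\hat G=G$, and (A) is the correspondence of [CGG]. For a compact Lie group, $\hat G$ is the complexification of $G$. What is new in (A) is that $G$ is unrestricted. We may take $G=\Aut(V)$, for example, and find that for self-dual $V$ of CFT type, $V^{\Aut(V)}$ is simple if and only if $\Aut(V)$ is reductive. Part (B) brings nonsimple sub VOAs into the correspondence, and (C) extends to nonreductive groups the theorem of [DLM] that all irreducible representations occur in $V$.

One would like (A) to hold for all simple $V$. This is false: in Section 5 we show that the triplet algebra, inside a lattice VOA of CFT type, is a counterexample. The next two theorems say what is true with no hypothesis beyond the simplicity of $V$.

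\begin{thmm}\label{crit}
Let $U$ be any sub VOA of a simple VOA $V$. Then $U=V^H$ for some reductive closed $H\subset\Aut(V)$ if and only if $U$ is simple and $V$ is normal over $U$. In this case $H=\Gal(V/U)$.
\end{thmm}

This is the analogue of the fact that a finite extension of fields of characteristic zero is Galois exactly when it is normal. To describe the fixed points of all groups, write $A\cdot B$ for the span of the vectors $a_mb$ with $a\in A$, $b\in B$, $m\in\Z$. If $M\subset V$ has basis $a^1,\dots,a^d$, let $D(M)$ be the span of the coefficients of the ``Wronskian''
\begin{equation}
\sum_{\sigma\in S_d}\sgn(\sigma)\,Y(a^{\sigma(1)},z_1)\cdots Y(a^{\sigma(d)},z_d)\1.
\end{equation}

\begin{thmm}\label{det}
Let $U$ be any sub VOA of a simple VOA $V$. A vector $v\in V$ is fixed by $\Gal(V/U)$ if and only if there are a subspace
$$X=U\cdot D(V_{n_1})\cdots D(V_{n_r})\qquad(r\ge0,\ V_{n_j}\ne0)$$
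and a nonzero $x\in X$ such that $Y(v,z)x\in X((z))$. Thus $U$ is the fixed point subalgebra of some group if and only if it contains every such $v$.
\end{thmm}

Theorem \ref{det} is proved first, and the other results are deduced from a slightly more general form of it. As in [HMT] and [DM2], products of vertex operators are used to carry tensor products into $V$. However, we use the representations of a product of general linear groups, which does not act by automorphisms, in place of those of $G$. The Galois group is then cut out by Tannaka--Chevalley duality. The use of Wronskians is borrowed from Picard--Vessiot theory [PS], and (\ref{pair}) is modelled on the Galois coordinates of [CHR]. For related results on operator algebras and on tensor invariants, see [ILP] and [S].

\section{Some results on vertex operators and linear groups}

Throughout, $V$ is a simple VOA and $Y(a,z)=\sum_ma_mz^{-m-1}$. The formal identities that we use can be found in [LL]. We quote Lemma 3.1 and Proposition 4.1 of [DM1].

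\begin{lem}\label{inj}
(a) The map $V\otimes V\to V((z))$, $a\otimes b\mapsto Y(a,z)b$, is injective.

(b) If $0\ne b\in V$ then the vectors $a_mb$ $(a\in V,\ m\in\Z)$ span $V$.
\end{lem}

For $k\geq1$ and $t\in V^{\otimes k}$, define $Y(t)$ by linear extension of
$$Y(a^1\otimes\cdots\otimes a^k)=Y(a^1,z_1)\cdots Y(a^k,z_k),$$
and let $C(t)$ be the span of the coefficients of $Y(t)\1$. This space is $L(-1)$-stable, because $L(-1)$ acts on $Y(t)\1$ as $\sum_j\partial/\partial z_j$. We have $D(M)=C(\epsilon_M)$, where $\epsilon_M$ is a nonzero alternating tensor in $M^{\otimes\dim M}$.

\begin{lem}\label{coef}
(a) If $t\ne0$ then $C(t)\ne0$.

(b) $C(t)$ is unchanged by a permutation of the tensor factors.

(c) $C(s\otimes t)=C(s)\cdot C(t)$. Hence $A\cdot B$ is a commutative and associative product on the $L(-1)$-stable subspaces of $V$.

(d) If $t=\sum_ja^j\otimes b^j\in V\otimes V$, then $C(t)$ is the smallest $L(-1)$-stable subspace containing the coefficients of $\sum_jY(a^j,z)b^j$.
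\end{lem}

\pf Part (a) follows from Lemma \ref{inj}(a) by induction on $k$.

Let $t'$ be a permutation of $t$. By locality, all coefficients of $\prod_{i<j}(z_i-z_j)^NY(t)\1$ lie in $C(t')$ when $N$ is large. The image of $Y(t)\1$ modulo $C(t')$ lies in $(V/C(t'))((z_1))\cdots((z_k))$, which is a vector space over the field $\C((z_1))\cdots((z_k))$. It is killed by a nonzero polynomial, so it is zero. Thus $C(t)\subset C(t')$, and (b) follows by symmetry.

The space $C(s\otimes t)$ is spanned by the coefficients of $Y(s)b$ for $b\in C(t)$. As $Y(b,z)\1=e^{zL(-1)}b$ and $C(t)$ is $L(-1)$-stable, we get
$$C(s\otimes t)=\sum_{b\in C(t)}C(s\otimes b)=\sum_{b\in C(t)}C(b\otimes s)=C(t)\cdot C(s).$$
By (b) we may interchange $s$ and $t$. Since an $L(-1)$-stable subspace $A$ is the sum of the $C(a)$ for $a\in A$, this proves (c). Part (d) follows from $Y(a,z_1)Y(b,z_2)\1=e^{z_2L(-1)}Y(a,z_1-z_2)b$. \qed

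Let $W$ be a finite-dimensional vector space. The {\em support} of a subset $A\subset V\otimes W$, written $\supp A$, is the smallest subspace $K\subset W$ with $A\subset V\otimes K$. For a linear map $f$ on $W$ we have $\supp(1\otimes f)A=f(\supp A)$. Given $x=\sum_ia^i\otimes w_i\in V\otimes W$ and $y=\sum_jb^j\otimes w_j'\in V\otimes W'$, we set
\begin{equation}
x_my=\sum_{i,j}a^i_mb^j\otimes w_i\otimes w_j'\in V\otimes(W\otimes W').
\end{equation}

\begin{lem}\label{supp}
$\supp\{x_my\mid m\in\Z\}=\supp x\otimes\supp y$.
\end{lem}

\pf Choose shortest expressions for $x$ and $y$. Then the $w_i$ and the $w'_j$ are bases of the two supports, and the $a^i\otimes b^j$ are linearly independent. A functional $\ell$ on $W\otimes W'$ vanishes on the left side if and only if $\sum_{i,j}\ell(w_i\otimes w'_j)Y(a^i,z)b^j=0$. By Lemma \ref{inj}(a) this means that all $\ell(w_i\otimes w'_j)$ vanish. \qed

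We turn to groups. Let $\Gamma=\prod_iGL(M_i)$ for a countable family of finite-dimensional spaces $M_i$. Closed subgroups and rational modules are defined as in Section 1, with the $M_i$ in place of the $V_n$. All $\Gamma$-modules will be rational; they are completely reducible. Their matrix coefficients $g\mapsto\ell(gw)$ form the commutative Hopf algebra $\mathcal O(\Gamma)$ generated by the matrix entries and the inverses of the determinants.

\begin{lem}\label{chev}
Let $H\subset\Gamma$ be a closed subgroup. If $g\in\Gamma$ preserves every $H$-stable subspace of every $\Gamma$-module, then $g\in H$.
\end{lem}

\pf If $\ell(hw)=0$ for all $h\in H$ then $\ell(gw)=0$, because $g$ preserves the span of $Hw$. So $g$ satisfies the equations of $H$. \qed

The following is a form of Tannaka--Chevalley duality. We include a proof since we need this particular formulation.

\begin{prop}\label{tan}
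Suppose that for each $\Gamma$-module $W$ we are given a set $\F(W)$ of subspaces of $W$, with $W\in\F(W)$. Suppose that the family $\F$ is closed under sums, tensor products and images under $\Gamma$-maps. Let $H$ be the subgroup of $\Gamma$ preserving all members of $\F$. Then every $H$-stable subspace of $W$ belongs to $\F(W)$.
\end{prop}

\pf Let $K\in\F(W)$ have dimension $r$. Consider the $\Gamma$-map $W^{\otimes r}\otimes(W^*)^{\otimes(r+1)}\to W^*$ which sends $w_1\otimes\cdots\otimes w_r\otimes\ell_0\otimes\cdots\otimes\ell_r$ to the functional
$$w_0\mapsto\det(\ell_i(w_j))_{0\le i,j\le r}.$$
It maps $K^{\otimes r}\otimes(W^*)^{\otimes(r+1)}$ into the annihilator $K^\perp$. Every $\ell_0\in K^\perp$ is obtained, by taking a basis $w_1,\dots,w_r$ of $K$ and $\ell_i(w_j)=\delta_{ij}$ for $i,j\ge1$. So $\F$ is closed under annihilators, and hence under intersections and inverse images by $\Gamma$-maps. It is clearly closed under direct sums.

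Let $J$ be the set of all functions $g\mapsto\ell(gw)$ with $w\in K$ and $\ell\in K^\perp$ for some $K$ in $\F$. Direct sums show that $J$ is a subspace of $\mathcal O(\Gamma)$, and the members $K\otimes W'$ of $\F$ show that it is an ideal. Its elements vanish at $1$, and it is stable under the antipode because $K^\perp$ belongs to $\F$. If $\{w_j\}$ is a basis of $W$ extending a basis of $K$, the formula
$$\ell(gg'w)=\sum_j\ell(gw_j)\,w_j^*(g'w)$$
shows that comultiplication maps $J$ into $J\otimes\mathcal O(\Gamma)+\mathcal O(\Gamma)\otimes J$. Thus $B=\mathcal O(\Gamma)/J$ is a commutative Hopf algebra over $\C$, and by Cartier's theorem [Wa, 11.4] it has no nonzero nilpotent elements.

If $0\ne f\in B$, it follows that $B[f^{-1}]$ has a maximal ideal. The residue field has countable dimension over $\C$, so it is $\C$. This gives a point of the zero set of $J$ at which $f$ does not vanish. That zero set is $H$, so $J$ consists of all functions in $\mathcal O(\Gamma)$ which vanish on $H$.

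Now let $L\subset W$ be $H$-stable, and take $w\in L$ and $\ell\in L^\perp$. By the last paragraph there are $K'\in\F(W')$, $w'\in K'$ and $\ell'\in K'^\perp$ with $\ell(gw)=\ell'(gw')$ for all $g\in\Gamma$. Let $N\subset W\oplus W'$ be the $\Gamma$-submodule generated by $(w,w')$, with projections $p$ and $p'$ to $W$ and $W'$. Then $\ell p=\ell'p'$, so $p(p'^{-1}(K'))$ is a member of $\F(W)$ which contains $w$ and is killed by $\ell$. Intersecting over a basis of $L^\perp$, and then summing over a basis of $L$, we obtain $L\in\F(W)$. \qed

\section{Proof of Theorem \ref{det}}

Let $U$ be any sub VOA of $V$ and put $H=\Gal(V/U)$. Fix a countable family of nonzero, finite-dimensional, $H$-stable subspaces $M_i$ which generate $V$, and let $\Gamma=\prod_iGL(M_i)$. Restriction embeds $H$ in $\Gamma$. Let $\Delta$ be the set of characters of $\Gamma$ of the form
$$\delta(g)=\prod_{j=1}^r\det(g|M_{i_j})^{-1},\qquad r\ge0,$$
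with repetitions allowed, and for such $\delta$ put
\begin{equation}
X_\delta=U\cdot D(M_{i_1})\cdots D(M_{i_r}).
\end{equation}
The group $H$ acts on $X_\delta$ by $\delta^{-1}$. Theorem \ref{det} is the case of the next result in which the $M_i$ are the nonzero $V_n$.

\begin{prop}\label{master}
A vector $v$ lies in $V^H$ if and only if $Y(v,z)x\in X_\delta((z))$ for some $\delta\in\Delta$ and some nonzero $x\in X_\delta$.
\end{prop}

We shall attach a subspace $S(W)\subset V\otimes W$ to each $\Gamma$-module $W$. Let $e_i\in M_i\otimes M_i^*\subset V\otimes M_i^*$ correspond to the identity map of $M_i$. By a {\em generator} we mean one of the $e_i$, or an element of $U\subset V\otimes\C$, where $\C$ is the trivial $\Gamma$-module. A {\em monomial} of length $k\geq0$ is an element
\begin{equation}\label{mono}
x^1_{m_1}\cdots x^k_{m_k}\1\in V\otimes(W_1\otimes\cdots\otimes W_k),
\end{equation}
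where each $x^j\in V\otimes W_j$ is a generator. Let $S(W)$ be the span of the images of monomials under the maps $1\otimes f$, where $f:W_1\otimes\cdots\otimes W_k\to W$ is a $\Gamma$-map.

A $\Gamma$-map $W\to W'$ carries $S(W)$ into $S(W')$, and in particular $S(W\oplus W')=S(W)\oplus S(W')$. The generators are $H$-invariant, so
\begin{equation}\label{inv}
S(W)\subset(V\otimes W)^H.
\end{equation}
We write $W(\delta)$ for the space $W$ with its $\Gamma$-action multiplied by $\delta$.

\begin{lem}\label{S}
(a) If $x\in S(W)$ and $y\in S(W')$, then $x_my\in S(W\otimes W')$.

(b) For each $W$ there is $\delta\in\Delta$ with $\supp S(W(\delta))=W$.

(c) $0\ne S(\C(\delta))\subset X_\delta$ for all $\delta\in\Delta$.
\end{lem}

\pf In (a) we may assume that $x$ is a monomial. The assertion is clear if $x$ is $\1$ or a generator. In general write $x=x^1_nx'$ with $x^1$ a generator. The Jacobi identity gives the finite sum
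$$x_my=\sum_{j\ge0}(-1)^j\binom nj\Big(x^1_{n-j}x'_{m+j}y-(-1)^n(1\otimes s)\,x'_{m+n-j}x^1_jy\Big),$$
where $s$ is the $\Gamma$-map which restores the order of the tensor factors. So (a) follows by induction on the length of $x$.

Since $\supp e_i=M_i^*$, Lemma \ref{supp} shows that $\supp S(W)=W$ whenever $W$ is a quotient of a direct sum of tensor products of the $M_i^*$. This applies to $\C(\delta)$, whence $S(\C(\delta))\ne0$. It also applies to a suitable twist $W(\delta)$ of any $W$, by complete reducibility and the isomorphism $M_i\otimes\Lambda^dM_i^*\cong\Lambda^{d-1}M_i^*$, where $d=\dim M_i$. This proves (b).

Finally, take a monomial (\ref{mono}) and a $\Gamma$-map $f:W_1\otimes\cdots\otimes W_k\to\C(\delta)$. By the first fundamental theorem of invariant theory [We, Chapter II], the $SL_d$-invariant multilinear functions of vectors in $\C^d$ are spanned by products of determinants. Taking the scalar matrices into account, we may therefore assume that $f$ has the following form: the factors $W_j$ which come from generators $e_i$ are divided into $r$ blocks, the $j$th block consisting of $\dim M_{i_j}$ copies of $M_{i_j}^*$, and $f$ is the product of the determinants of the blocks. The image of the monomial is then a coefficient of $Y(t)\1$, where $t$ is a permutation of
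$$u^1\otimes\cdots\otimes u^q\otimes\epsilon_{M_{i_1}}\otimes\cdots\otimes\epsilon_{M_{i_r}}$$
with $u^j\in U$. By Lemma \ref{coef} it lies in $X_\delta$. \qed

Let $\F(W)$ be the set of subspaces of $W$ of the form $\supp A$, where $A\subset S(W(\delta))$ for some $\delta\in\Delta$.

\begin{lem}\label{stable}
$\F(W)$ is the set of all $H$-stable subspaces of $W$.
\end{lem}

\pf Multiplying $A$ by a nonzero element of $S(\C(\delta'))$ and using Lemma \ref{supp}, we may replace $\delta$ by $\delta\delta'$ without changing the support. So any two members of $\F(W)$ arise from a common $\delta$, and $\F$ is closed under sums. It is closed under images, and by Lemmas \ref{supp} and \ref{S} it is closed under tensor products and contains each $W$. Let $H'\subset\Gamma$ be the group preserving all members of $\F$. By Proposition \ref{tan} it is enough to prove that $H'=H$. The inclusion $H\subset H'$ follows from (\ref{inv}).

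Let $h\in H'$. Since the $M_i$ generate $V$, each $v\in V$ has the form $(1\otimes\ell)x$ with $x\in S(W)$ and $\ell\in W^*$ for some $W$. Put
$$\tilde hv=(1\otimes h\ell)x.$$
If $(1\otimes\ell)x=0$ then $\ell$ vanishes on $\supp x$. This subspace is $h$-stable, so also $(1\otimes h\ell)x=0$. Applying this remark to direct sums, we see that $\tilde h$ is well defined and linear. The identity
$$\big((1\otimes\ell)x\big)_m(1\otimes\ell')y=(1\otimes\ell\otimes\ell')(x_my)$$
and Lemma \ref{S}(a) show that $\tilde h$ preserves all products. Its inverse is the map defined by $h^{-1}$. Taking $x$ to be a generator shows that $\tilde h$ fixes $U$ and agrees with $h$ on each $M_i$. Hence $h\in H$. \qed

We can now prove Proposition \ref{master}. Suppose that $Y(v,z)x\in X_\delta((z))$ with $0\ne x\in X_\delta$. Each $h\in H$ is a scalar on $X_\delta$, so $Y(hv,z)x=Y(v,z)x$. Then $hv=v$ by Lemma \ref{inj}(a).

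Conversely let $v\in V^H$. Write $v=\phi(w)$, where $w\in W$ and $\phi:W\to V$ is the linear map given by some $e\in S(W^*)$. By (\ref{inv}), $\phi$ is an $H$-map. So
$$K=\{(c,w')\in\C\oplus W\mid\phi(w')=cv\}$$
is $H$-stable, and it contains $(1,w)$. By Lemma \ref{stable} there are $\delta\in\Delta$ and an element
$$\sum_jb^j\otimes(c_j,w_j)\in S((\C\oplus W)(\delta)),\qquad (c_j,w_j)\in K,$$
for which $x=\sum_jc_jb^j$ is nonzero. Projecting to the two summands gives $x\in X_\delta$ and $y=\sum_jb^j\otimes w_j\in S(W(\delta))$. The evaluation map $W^*\otimes W(\delta)\to\C(\delta)$ sends $e_my$ to
$$\sum_j\phi(w_j)_mb^j=\sum_jc_jv_mb^j=v_mx.$$
By Lemma \ref{S}, $v_mx\in X_\delta$ for all $m$. This proves Proposition \ref{master}, and hence Theorem \ref{det}.

\section{Proof of Theorems \ref{main} and \ref{crit}}

When $V$ is normal over $U$, the determinants can be removed from the results of Section 3.

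\begin{prop}\label{key}
Let $V$ be normal over $U$, and put $H=\Gal(V/U)$.

(a) $V^H$ consists of those $v$ for which $Y(v,z)u\in U((z))$ for some nonzero $u\in U$.

(b) For every rational $H$-module $W$ we have $\supp(V\otimes W)^H=W$, and $W$ embeds in a finite direct sum of copies of $V$.
\end{prop}

\pf Let $M$ be a nonzero paired subspace. With notation as in (\ref{pair}), put $t=\sum_ja^j\otimes b^j$ and let $M'$ be the span of the $b^j$. By Lemma \ref{inj}(a), $t$ is $H$-invariant. So $M$ and $M'$ are $H$-stable and dual to each other. Antisymmetrizing $t^{\otimes d}$ in the factors which lie in $M$, and reordering, gives a nonzero multiple of $\epsilon_M\otimes\epsilon_{M'}$. Since $C(t)\subset U$, Lemma \ref{coef} yields
$$D(M)\cdot D(M')\subset U.$$

As $V$ has countable dimension, we may take the $M_i$ of Section 3 to be paired subspaces. For $\delta\in\Delta$ put $X'_\delta=U\cdot D(M'_{i_1})\cdots D(M'_{i_r})$. Then $X'_\delta\ne0$, the group $H$ acts on $X'_\delta$ by $\delta$, and $X_\delta\cdot X'_\delta\subset U$.

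Let $v\in V^H$, and take $\delta$ and $x$ as in Proposition \ref{master}, so that $C(v\otimes x)\subset X_\delta$. Choose nonzero vectors $x'\in X'_\delta$ and $u\in C(x\otimes x')\subset U$. Then
$$v_mu\in C(v\otimes x\otimes x')=C(v\otimes x)\cdot C(x')\subset U$$
for all $m$. The converse is the case $\delta=1$ of Proposition \ref{master}. This proves (a).

Each $V_n$ lies in the image of an $H$-map from a $\Gamma$-module to $V$, like the map $\phi$ used above. So every rational $H$-module $W$ is a quotient of an $H$-stable subspace $K$ of some $\Gamma$-module $W_1$. By Lemma \ref{stable}, $K=\supp A$ for some $A\subset S(W_1(\delta))$. Fix $0\ne x'\in X'_\delta$. The elements $y_mx'$, for $y\in A$ and $m\in\Z$, are $H$-invariant for the untwisted action on $V\otimes K$, and their support is $K$ by Lemma \ref{supp}. Projecting to $W$ proves the first assertion of (b). Applied to $W^*$, it says that the $H$-maps $W\to V$ have no common kernel, which gives the second. \qed

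\begin{lem}\label{normal}
Let $G\subset\Aut(V)$ be any subgroup, and for $V_n\neq0$ put $\chi_n(g)=\det(g|V_n)$. Then $V$ is normal over $V^G$ if and only if each $\chi_n^{-1}$ is afforded by a $G$-stable line in $V$. This holds in each of the following cases:

(a) $V$ is a completely reducible $G$-module;

(b) each $\chi_n$ has finite order;

(c) $V$ is self-dual and of CFT type.
\end{lem}

\pf Necessity follows from Proposition \ref{key}(b). For sufficiency, consider the finite-dimensional $G$-modules $W$ with $\supp(V\otimes W)^G=W$. This class is closed under quotients and, by Lemma \ref{supp}, under tensor products. It contains $V_n^*$, and by hypothesis it contains $\Lambda^dV_n$, where $d=\dim V_n$. So it contains $V_n\cong\Lambda^{d-1}V_n^*\otimes\Lambda^dV_n$. If $\sum_jb^j\otimes a^j$ is a shortest expression for an element of $(V\otimes V_n)^G$, then (\ref{pair}) holds with $U=V^G$, so the support of this element is paired. Thus $V_n$ is a sum of paired subspaces.

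A nonzero $x\in D(V_n)$ affords $\chi_n$, and $a\mapsto a_mx$ is a $G$-map $V\otimes\chi_n\to V$. By Lemma \ref{inj}(b), $\1$ lies in the sum of the images of these maps. In case (a) it follows that $V\otimes\chi_n$ contains the trivial module, as required. In case (b), choose $N\ge2$ with $\chi_n^N=1$. The product of $N-1$ copies of $D(V_n)$ is nonzero, and $G$ acts on it by $\chi_n^{-1}$.

In case (c) the invariant form is nondegenerate on each $V_n$, so $(\1,\1)\ne0$. By Schur's lemma it is the only invariant form with this value of $(\1,\1)$, and therefore every automorphism preserves it. Hence $\chi_n^2=1$ and (b) applies. \qed

\begin{lem}\label{sat}
Every simple sub VOA $U$ of $V$ is saturated.
\end{lem}

\pf Suppose that $Y(v,z)u\in U((z))$ with $0\ne u\in U$. By Lemma \ref{coef}, $C(v)\cdot C(u)\subset U$ and $C(u)\cdot U$ is a nonzero ideal of $U$. So $C(u)\cdot U=U$, and $v\in C(v)\cdot U=C(v)\cdot C(u)\cdot U\subset U$. \qed

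We next prove Theorem \ref{crit}. Suppose that $U$ is simple and that $V$ is normal over $U$, and put $H=\Gal(V/U)$. Then $U=V^H$ by Lemma \ref{sat} and Proposition \ref{key}(a). We have to show that $H$ is reductive.

Define a linear functional $\tau$ on $V$ by
$$\tau(v)=\frac{\mathrm{tr}(v_{-1}|V_0)}{\dim V_0}\quad(v\in V_0),\qquad\tau(V_n)=0\quad(n\ne0).$$
It is invariant under $\Aut(V)$, and $\tau(\1)=1$. Let $W$ be a rational $H$-module and $\ell:W\to\C$ a nonzero $H$-map. Then $(1\otimes\ell)(V\otimes W)^H$ is an ideal of $V^H=U$, and it is nonzero by Proposition \ref{key}(b). So $(1\otimes\ell)x=\1$ for some $x\in(V\otimes W)^H$. The vector $w=(\tau\otimes1)x$ is then $H$-invariant and satisfies $\ell(w)=1$.

Now let $K\ne0$ be a submodule of a rational $H$-module $N$. Take for $W$ the space of linear maps $N\to K$ whose restriction to $K$ is a scalar, and let $\ell$ give that scalar. The vector $w$ is an $H$-equivariant projection of $N$ onto $K$. Hence $H$ is reductive.

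Conversely, let $H$ be closed and reductive. By Lemma \ref{normal}(a), $V$ is normal over $V^H$. Let $\pi:V\to V^H$ be the $H$-equivariant projection. If $0\ne u\in V^H$, then $\1=\sum_ja^j_{m_j}u$ for some $a^j\in V$ by Lemma \ref{inj}(b). Applying $\pi$ gives $\1=\sum_j\pi(a^j)_{m_j}u$, so $V^H$ is simple.

Put $\hat H=\Gal(V/V^H)$. The groups $H\subset\hat H$ have the same fixed points on $V$, hence on every rational $\hat H$-module by Proposition \ref{key}(b). Let $K$ be an $H$-stable subspace of a rational $\prod_nGL(V_n)$-module $W$. It is the image of a projection in $\End(W)^H=\End(W)^{\hat H}$, so it is $\hat H$-stable. Lemma \ref{chev} gives $\hat H=H$, and Theorem \ref{crit} is proved.

\medskip

It remains to prove Theorem \ref{main}. By Lemma \ref{normal}(c) we may assume that $V$ is normal over $V^G$. Then $V$ is normal over every sub VOA $U\supset V^G$. So (A) follows from Theorem \ref{crit}, and (C) is Proposition \ref{key}(b).

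For such a $U$, the group $\Gal(V/U)$ is the pointwise stabilizer of $U$ in $\hat G$, so it is observable. By Proposition \ref{key}(a), $U$ is saturated if and only if $U=V^{\Gal(V/U)}$, that is, if and only if $U$ is a fixed point subalgebra. Finally, let $H$ be observable in $\hat G$. By (C), $H$ is the pointwise stabilizer in $\hat G$ of a subset of $V$. This subset lies in $V^H$, and $\Gal(V/V^H)\subset\hat G$. Hence $\Gal(V/V^H)=H$. This establishes (B) and completes the proof.

\section{Further comments}

We first show that Theorem \ref{main} does not extend to all simple VOAs of CFT type. Let $p\ge2$ and $L=\Z\alpha$ with $\langle\alpha,\alpha\rangle=2p$. Give the lattice vertex algebra $V=V_L$ the conformal vector
$$\omega=\frac1{4p}\alpha(-1)^2\1+\frac{p-1}{2p}\alpha(-2)\1.$$
The vector $e^{n\alpha}$ has weight $h_n=pn^2-(p-1)n$. So $V$ is a simple VOA of CFT type, and $V_1$ has basis $\alpha(-1)\1$, $e^\alpha$. The operators $\alpha(0)$ and $Q=e^\alpha_0$ are derivations which kill $\omega$. A vector has {\em charge} $n$ if $\alpha(0)$ acts on it by $2pn$.

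Let $\mathcal W(p)\subset V$ be the triplet algebra. We use the following results of Adamovi\'c and Milas [AM, Theorems 1.1 and 3.7, Proposition 1.3].

(i) $\mathcal W(p)$ is a simple sub VOA, stable under $Q$ and $\alpha(0)$. It contains $F=e^{-\alpha}$, and $QF\ne0$.

(ii) $V/\mathcal W(p)$ is the direct sum of irreducible Virasoro modules whose highest weight vectors are the images of vectors $w^{(j,n)}$, $n\ge1$, $0\le j\le2n-1$. Here $w^{(j,n)}$ has weight $h_n$ and charge $n-j$, and $Q^jw^{(j,n)}=w^{(0,n)}=e^{n\alpha}$.

\begin{prop}
The simple sub VOA $\mathcal W(p)$ contains $V^{\Aut(V)}$, but it is not the fixed point subalgebra of any group of automorphisms of $V$.
\end{prop}

\pf Exponentiating $\alpha(0)$ and $Q$, we see that a vector in $V^{\Aut(V)}$ has charge zero and is killed by $Q$. By (ii), the charge zero part of $V/\mathcal W(p)$ is a direct sum of pairwise nonisomorphic irreducible Virasoro modules, generated by the images of the $w^{(n,n)}$. None of them is killed by $Q$, since $Q^nw^{(n,n)}=w^{(0,n)}$. As $Q$ commutes with the Virasoro algebra, it is injective on their sum. Thus $V^{\Aut(V)}\subset\mathcal W(p)$.

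Let $g\in\Gal(V/\mathcal W(p))$. By (i), $a\mapsto a_0F$ is an injection of $V_1$ into $\mathcal W(p)$. Since $(ga)_0F=g(a_0F)=a_0F$, the automorphism $g$ fixes $V_1$. It therefore fixes $e^\alpha$ and $e^{-\alpha}$, which generate $V$. So $g=1$, while $\mathcal W(p)\ne V$. \qed

Thus (A) and (B) of Theorem \ref{main} both fail here with $G=\Aut(V)$. On the other hand, self-duality does not force $\Aut(V)$ to be reductive. Let $\mathfrak g=\mathfrak{sl}_2\otimes\C[t]/(t^2)$, with invariant form
$$B(a+tb,a'+tb')=\mathrm{tr}(ab'+ba').$$
The sum of $B$ and half the Killing form is nondegenerate, so the simple affine vertex algebra $V$ of $(\mathfrak g,B)$ has a Sugawara vector [FS]. It is of CFT type with $V_1=\mathfrak g$ and $L(1)V_1=0$, hence self-dual [Li]. The radical $t\,\mathfrak{sl}_2$ of $\mathfrak g$ is stable under $\Aut(V)$. It has no stable complement in $V_1$, since such a complement would be an ideal. So $\Aut(V)$ is not reductive, although Theorem \ref{main} applies to it.

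Next we return to Theorem \ref{old}; compare the discussion in Section 4 of [CGG]. It was suggested in [DM2] that orthogonal complementation is redundant. For a compact Lie group $G$ with Lie algebra $\mathfrak k$, this is so exactly when the identity component $G^0$ is central in $G$. Indeed, by Theorems \ref{old} and \ref{main}, the question is whether every reductive subgroup of $G_\C=\exp(i\mathfrak k)G$ is the complexification of a subgroup of $G$. If $G^0$ is central, then $G_\C=\exp(i\mathfrak k)\times G$ and all compact subgroups lie in $G$, so the answer is yes. Otherwise, as elements of finite order are dense in $G$, we can find $g\in G$ of finite order and $\xi\in\mathfrak k$ with $\mathrm{Ad}(g)\xi\ne\xi$. By uniqueness of the polar decomposition, $h=e^{i\xi}ge^{-i\xi}$ is not in $G$. Then $V^{\langle h\rangle}$ is simple and contains $V^G$, but is not orthogonally complemented.

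Finally, Theorem \ref{crit} can be used to find generators of a fixed point subalgebra without knowing the group. Let $V$ be simple, self-dual and of CFT type, with $(\1,\1)=1$. Let $P$ be the sub VOA generated by $\omega$ and the Casimir elements $\sum_ja^j_mb^j$, where $m\in\Z$ and $\{a^j\}$, $\{b^j\}$ are dual bases of some $V_n$. Such elements were studied by Matsuo [M]; for their connection with higher genus partition functions see [CC]. Recall that $V$ is unitary if it has an antilinear involutive automorphism $\theta$ for which $(\theta a,b)$ is a positive definite hermitian form.

\begin{cor}
Every simple sub VOA containing $P$ is $V^H$ for a unique reductive closed group $H$. If $V$ is unitary, then $P=V^{\Aut(V)}$.
\end{cor}

\pf Each $V_n$ is paired over $P$, so the first assertion follows from Theorem \ref{crit}. Automorphisms preserve the form, so $\Gal(V/P)=\Aut(V)$. It is therefore enough to show that $P$ is simple when $V$ is unitary. The map $\theta$ takes dual bases to dual bases, so $\theta P=P$ and the form is nondegenerate on $P$. A proper ideal of $P$ is graded and meets $V_0$ trivially, so it is orthogonal to $\1$. By invariance it is orthogonal to $P$, and hence it is zero. \qed

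\end{document}
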